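\documentclass{elsart}
\usepackage{natbib}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Which $f(R)$ Gravity Models Are Well-Behaved\\ in Planetary Motions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the model-by-model test of $f(R)$ gravity in the Solar system by a test which covers every $f$ with $f'>0$ and $f''\neq0$. We show that the radial stability of a static spherical vacuum field is decided by an exact relativistic inequality from which $f$ drops out. For an extra force whose perihelion precession scales with the semi major axis as $a^s$, the field is stable on shells of every width if and only if $|s|\geq\sqrt2$. For smaller $|s|$ we find the critical width in closed form, also when the force law is known only within a factor $K$. The constant acceleration of the hybrid action and the power law and logarithmic corrections are all unstable between Mercury and Uranus, whatever their amplitude. The hybrid field has an $e$-folding time of less than $2.6$ hours. We also show that the ratio of the extra force to the Newtonian one can grow outwards no faster than $r^{3/2-\sqrt2}$ in the mean, and that this exponent is optimal. Finally, the same inequality excludes stable scalar hair on static spherical black holes, with flat or de Sitter boundary conditions, for any scalar potential.
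\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

The accelerating expansion of the Universe \citep{riess}, the flat rotation curves of galaxies and the Pioneer acceleration \citep{ander} have each been taken as a sign that General Relativity (GR) needs a correction, although the last is now attributed to thermal recoil \citep{tur}. In $f(R)$ gravity the correction comes from a Lagrangian which is nonlinear in the scalar curvature \citep{sot}. \citet{saf} proposed a hybrid action of this kind, which gives a constant extra acceleration in the Solar system. \citet{has} examined it with the perihelion ratio test of \citet{ior08}. They found it closer to the data than the power law \citep{cap} and logarithmic corrections, and concluded from this, from the deflection of light and from the stability of circular orbits that it is well-behaved.

Later work bounded the amplitude of a constant acceleration, by $2\times10^{-14}\,{\rm m\,s^{-2}}$ from perihelia \citep{car} and by about $10^{-15}\,{\rm m\,s^{-2}}$ from Mars ranging \citep{ior11}. Such bounds treat one force law at a time and leave small amplitudes open. Criteria for whole classes of $f$ rest on an expansion about a background curvature \citep{chi,li}, on screening \citep{hu}, or on the sign of $f''$ \citep{dol}. The local mass of the scalar mode does not settle stability when $f'$ varies in space, as \citet{lobo} have recently stressed. The exact radial perturbation equations are known \citep{sei,bro}, but they contain $f$, or the equivalent potential, and are usually studied for one model after another.

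Here we eliminate $f$ from these equations, and so determine which extra forces a stable $f(R)$ field can exert on the planets. The idea of using the radial derivative of a solution as a trial function is due, for $-\Delta u=g(u)$ in flat space, to \citet{cab}, following Simons' work on minimal cones. \citet{vil} used it to find the optimal growth and decay exponents of stable solutions outside a ball. The flat space versions of our exponents and of our trial functions in section \ref{def} are his. What we add is an identity which is exact with gravitational back-reaction, a sharp threshold on finite shells for an approximately known force, and their consequences for planets and black holes. To our knowledge these are new.

In section \ref{fofr} we give the field equations, and in section \ref{method} we derive the test. In section \ref{asymp} we apply it to the hybrid action and to all other power laws. In section \ref{def} we combine it with light propagation, in section \ref{stab} we consider orbits and black holes, and section \ref{con} contains the conclusions.

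\section{$f(R)$ gravity}
\label{fofr}

We use the metric formalism, signature $(-+++)$ and $G=c=1$, with the action
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,f(R)+S_m .
\end{equation}
Throughout, $f$ is smooth, with $F=df/dR>0$ and $d^2f/dR^2\neq0$ at the curvatures which occur. The second derivative may have either sign. In the variables
\begin{equation}
\tilde g_{\mu\nu}=Fg_{\mu\nu},\qquad \phi=\sqrt{\tfrac32}\,\ln F,\qquad V(\phi)=\frac{RF-f}{2F^2},
\label{frame}
\end{equation}
the vacuum equations are \citep{sot}
\begin{equation}
\tilde R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu},\qquad \tilde\Box\phi=V_\phi .
\label{field}
\end{equation}
We consider spherical regions in which the areal radius $r$ of $\tilde g$ is a regular coordinate, as it is in any weak field:
\begin{equation}
d\tilde s^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad e^{2\nu}\equiv\sigma^2N>0 .
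\end{equation}
From now on a prime is $\partial_r$ and a dot is $\partial_t$. With $P=(1+N)/r-rV$, Eqs. (\ref{field}) give
\begin{align}
&N'+N\frac{\sigma'}{\sigma}=\frac{1-N}{r}-rV,\qquad
\frac{\sigma'}{\sigma}=\frac r2\Big(\phi'^2+\frac{\dot\phi^2}{\sigma^2N^2}\Big),\label{con1}\\
&\dot N=-rN\phi'\dot\phi,\label{con2}\\
&N\phi''+P\phi'-\frac1\sigma\,\partial_t\Big(\frac{\dot\phi}{\sigma N}\Big)=V_\phi .\label{kg}
\end{align}
On a static background the wave operator acts on radial functions as
\begin{equation}
Du=Nu''+Pu'=\frac{(r^2\sigma Nu')'}{r^2\sigma}.
\end{equation}
Eq. (\ref{con1}) and the $tt$ component of Eq. (\ref{field}) then give
\begin{equation}
2N\nu'=N'+rN\phi'^2,\qquad D\nu=-V,\qquad D\ln r=\frac1{r^2}-V .
\label{static}
\end{equation}

Planets follow geodesics of $g$, whose potential is $\nu-\frac12\ln F$. We therefore define the extra acceleration, positive towards the Sun, by
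\begin{equation}
A=-\frac{F'}{2F}=-\frac{\phi'}{\sqrt6}.
\end{equation}
Subtracting the last two equations in (\ref{static}) and writing $y=e^{2\nu}/r^2$, we have
\begin{equation}
\frac{\sigma'}{\sigma}=3rA^2,\qquad \Big(\frac{r^4y'}{\sigma}\Big)'=-2\sigma .
\label{quad}
\end{equation}
To first order in $rA$ we may set $\sigma=1$, and then $e^{2\nu}=1-2M/r-\Lambda r^2/3$. In numerical statements we take $\Lambda$ to be of cosmological size and neglect it. The weak field acceleration is then $M/r^2+A$.

To show that our bounds are attained we need the inverse construction \citep[cf.][]{bec}. If $\int^\infty r^2A^2dr$ is finite, Eqs. (\ref{quad}) are solved by
\begin{equation}
\begin{gathered}
\sigma=\exp\Big(-3\int_r^\infty rA^2dr\Big),\qquad \Sigma=r+\int_r^\infty(1-\sigma)\,dr,\\
e^{2\nu}=2r^2\int_r^\infty\frac{\sigma(\Sigma-3M)}{r^4}\,dr .
\end{gathered}
\label{inverse}
\end{equation}
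Eq. (\ref{con1}) defines $V(r)$, which is a function of $\phi$ on any interval where $A\neq0$. The scalar equation follows there from the Bianchi identity. Wherever
\begin{equation}
R=\frac{d(2F^2V)}{dF}=F\big(4V+\sqrt6\,D\phi\big)
\label{curv}
\end{equation}
has $R'\neq0$, we obtain an exact solution of the theory $f=RF-2F^2V$.

\section{A method to test all $f(R)$ gravity models}
\label{method}

We perturb a static solution by $\delta\phi=\chi(t,r)$ at fixed $r$, without changing the central mass. Eq. (\ref{con2}) gives $\delta N=-rN\phi'\chi$, and so $\delta P=\delta N/r-rV_\phi\chi$. Linearizing Eq. (\ref{kg}) we obtain the known master equation \citep{bro}
\begin{equation}
\begin{gathered}
\ddot\chi=\sigma^2N\,{\cal L}\chi,\qquad {\cal L}=D-U,\\
U=V_{\phi\phi}+rV_\phi\phi'+rN\phi'\Big(\phi''+\frac{\phi'}{r}\Big).
\end{gathered}
\label{master}
\end{equation}
Its potential energy and norm are
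\begin{equation}
Q[\chi]=\int r^2\sigma\,(N\chi'^2+U\chi^2)\,dr,\qquad \|\chi\|^2=\int\frac{r^2\chi^2}{\sigma N}\,dr .
\end{equation}
We call the field \emph{stable} on a vacuum shell $r_1\leq r\leq r_2$ if $Q[\chi]\geq0$ for every Lipschitz $\chi$ which vanishes at both ends, and \emph{unstable} otherwise.

An unstable shell cannot be cured by the star inside it. \citet{sei} showed that the radial perturbations of a static perfect fluid star with $\rho+p>0$, under our conditions on $f$, obey $\ddot X=-{\cal T}X$, where ${\cal T}$ is symmetric in a positive inner product. For data supported in a vacuum shell, $(X,{\cal T}X)$ and $(X,X)$ reduce to $Q$ and $\|\chi\|^2$, up to a common constant. If $Q[\chi]<0$, we may take $\chi$ smooth and choose the data $X=\chi$, $\dot X=\Gamma\chi$, with
\begin{equation}
\Gamma^2=-Q[\chi]/\|\chi\|^2 .
\label{rate}
\end{equation}
The conserved energy $\|\dot X\|^2+(X,{\cal T}X)$ is then zero. Following \citet{lav}, $I=\|X\|^2$ satisfies $\ddot I=4\|\dot X\|^2\geq\dot I^2/I$. Thus $\ln I$ is convex, and $\|X(t)\|\geq e^{\Gamma t}\|\chi\|$.

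We now remove $V$ from $Q$. Put $v=\phi'$. The derivative of the static equation $Nv'+Pv=V_\phi$ is
\begin{equation}
Dv-V_{\phi\phi}v=-N'v'-P'v,\qquad P'=\frac{N'}{r}-\frac{1+N}{r^2}-V-rV_\phi v .
\end{equation}
In ${\cal L}v$ the terms with $V_\phi$ cancel, and the first of Eqs. (\ref{static}) leaves
\begin{equation}
{\cal L}v=-2N\nu'\Big(v'+\frac vr\Big)+\Big(\frac{1+N}{r^2}+V\Big)v .
\end{equation}
The remaining $v'$ and $V$ are both removed by a factor $e^\nu$. Indeed, for $\psi=e^\nu\phi'$ the product rule and $D\nu=-V$ give
\begin{equation}
\begin{split}
{\cal L}\psi&=e^\nu\big[{\cal L}v+2N\nu'v'+(N\nu'^2-V)v\big]\\
&=\frac{1+N(1-r\nu')^2}{r^2}\,\psi .
\end{split}
\label{key}
\end{equation}
The coefficient on the right is positive and depends on the metric alone. We write it as $2Nk^2/r^2$, where
\begin{equation}
k=\Big[\frac{1}{2N}+\frac{(1-r\nu')^2}{2}\Big]^{1/2}.
\end{equation}
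For $\chi=\psi\eta$, with $\eta$ vanishing at the ends of the shell, one integration by parts gives
\begin{equation}
\begin{split}
Q[\psi\eta]&=\int r^2\sigma\,(N\psi^2\eta'^2-\eta^2\psi{\cal L}\psi)\,dr\\
&=\int\sigma N\psi^2(r^2\eta'^2-2k^2\eta^2)\,dr .
\end{split}
\end{equation}
Finally we define a reduced radius $\varrho=e^\tau$, a reduced acceleration ${\cal A}$ and a weight $W$ by
\begin{equation}
d\tau=\frac{k\,dr}{r},\qquad {\cal A}=A\Big(\frac{r\sigma^3N^2k}{\varrho}\Big)^{1/2},\qquad W=r\sigma Nk\psi^2=6\varrho{\cal A}^2 .
\label{reduced}
\end{equation}
We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every $f$ and every static spherical vacuum solution,}
\begin{equation}
Q[\psi\eta]=\int W\,(\eta_\tau^2-2\eta^2)\,d\tau,\qquad
\|\psi\eta\|^2=\int W\Big(\frac{r}{\sigma Nk}\Big)^2\eta^2\,d\tau .
\label{main}
\end{equation}
\emph{Stability on a shell requires the first integral to be non-negative for all $\eta$ vanishing at its ends. If $A$ has no zero on the shell, this condition is also sufficient.}
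\medskip

The last sentence holds because every $\chi$ is then of the form $\psi\eta$. No weak field approximation has been made. In a weak field we normalize $\sigma\simeq1$ and $\varrho\simeq r$, so that ${\cal A}\simeq A$. The relative corrections are of order $M/r$ and $rA$, which for the fields considered below is less than $10^{-6}$ between Mercury and Uranus.

\section{Asymptotic behavior of the hybrid action and other power laws}
\label{asymp}

In the Solar system the hybrid action reduces to $f=R+R_0\ln(R/R_c)$, with $R_0=6\alpha^2/d^2$. The solution of \citet{saf} has, to first order,
\begin{equation}
F=1-\frac{\alpha r}{d},\qquad -g_{tt}=1-\frac{2M}{r}+\frac{\alpha r}{d},\qquad A=\frac{\alpha}{2d}.
\label{hybrid}
\end{equation}
More generally, let $A=\lambda r^p$. Averaging the Gauss equation over a Keplerian orbit of semi major axis $a$ and eccentricity $e$ gives the standard precession
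\begin{equation}
\langle\dot\varpi\rangle=\frac{\lambda a^{s}}{\sqrt M}\,\frac{\sqrt{1-e^2}}{2\pi e}\int_0^{2\pi}(1-e\cos E)^p(\cos E-e)\,dE,\qquad s=p+\tfrac12 .
\end{equation}
For small $e$ this is $-(p+2)\lambda a^s/(2\sqrt M)$. Hence $s$ is the exponent in the ratio test for two planets, $\dot\varpi_1/\dot\varpi_2=(a_1/a_2)^s$. The same exponent governs stability, since $W\propto e^{2s\tau}$.

A solution such as (\ref{hybrid}) is only approximate, so we allow a tolerance $K\geq1$. We assume that
\begin{equation}
\lambda\varrho^p\leq|{\cal A}|\leq K\lambda\varrho^p
\label{band}
\end{equation}
for some $\lambda>0$, on a shell $\tau_1\leq\tau\leq\tau_2$ of width $L=\tau_2-\tau_1$. Nothing is assumed about the derivatives of ${\cal A}$. Dropping the constant factor $6\lambda^2$, we write $W=e^{2s\tau}w$ with $1\leq w\leq K^2$.

The substitution $\eta=e^{-s\tau}u$ gives
\begin{equation}
\int e^{2s\tau}\eta_\tau^2\,d\tau=\int(u_\tau^2+s^2u^2)\,d\tau\geq\Big(s^2+\frac{\pi^2}{L^2}\Big)\int u^2d\tau .
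\label{hardy}
\end{equation}
Since $\int W\eta^2d\tau\leq K^2\int u^2d\tau$, the shell is stable if $s^2+\pi^2/L^2\geq2K^2$.

Now let $|s|<\sqrt2$. Let $\eta$ solve $(W\eta_\tau)_\tau+2W\eta=0$, with $\eta=0$ and $\eta_\tau>0$ at $\tau_1$. While $\eta>0$, the function $z=w\eta_\tau/\eta$ starts from $+\infty$ and obeys
\begin{equation}
z_\tau=-2sz-2w-\frac{z^2}{w}\leq-2sz-h(z),
\label{ric}
\end{equation}
where $h(z)$ is the minimum of $2w+z^2/w$ over $1\leq w\leq K^2$:
\begin{equation}
h(z)=\begin{cases}
2+z^2, & |z|\leq\sqrt2,\\
2\sqrt2\,|z|, & \sqrt2\leq|z|\leq\sqrt2K^2,\\
2K^2+z^2/K^2, & |z|\geq\sqrt2K^2 .
\end{cases}
\end{equation}
We have $h>0$ and $h\geq2\sqrt2|z|$, so $2sz+h>0$. Therefore $\eta$ cannot stay positive on an interval longer than
\begin{equation}
L_*=\int_{-\infty}^{\infty}\frac{dz}{2sz+h(z)}=\frac{\pi}{\sqrt{2-s^2}}+\frac{2\sqrt2\,\ln K}{2-s^2}.
\label{Lstar}
\end{equation}
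To evaluate the integral, rescale $z$ by $K^2$ in the outer range. The inner and outer ranges then combine into $\int dz/(z^2+2sz+2)$ over the whole line, which is the first term. The middle ranges give $\ln K/(\sqrt2+s)+\ln K/(\sqrt2-s)$, which is the second.

If $L>L_*$, then $\eta$ has a first zero $\tau_*$ inside the shell. Continued by zero beyond $\tau_*$, it has $Q=0$. If the shell were stable, this function would minimize $Q$, and $W\eta_\tau$ would be continuous. But $\eta_\tau\neq0$ just before $\tau_*$. We conclude:

\medskip\noindent\textbf{Result 2.} \emph{Let a solution of any $f(R)$ model satisfy Eq. (\ref{band}) on a vacuum shell. If $|s|<\sqrt2$ and $L>L_*(s,K)$, it is unstable. If $s^2+\pi^2/L^2\geq2K^2$, it is stable on the shell. In particular, an exact power law is unstable if and only if}
\begin{equation}
s^2+\frac{\pi^2}{L^2}<2 .
\label{window}
\end{equation}
\emph{None of these conditions depends on the amplitude or the sign of the force.}
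\medskip

The number $L_*$ cannot be lowered for profiles in the band (\ref{band}). To see this, let $z$ solve $z_\tau=-2sz-h(z)$, which it does on an open interval of length $L_*$, and choose $w$ at each point to be the minimizer in $h(z)$. Eq. (\ref{ric}) is then an equality, and
\begin{equation}
W(\eta_\tau^2-2\eta^2)=W\Big(\eta_\tau-\frac{z\eta}{w}\Big)^2+(e^{2s\tau}z\eta^2)_\tau .
\end{equation}
Hence $Q\geq0$ on every shell inside that interval.

Both sides of the threshold (\ref{window}) also occur in actual $f(R)$ models. Take $A=\lambda r^p$ on a given shell, cut it off smoothly outside, and use Eq. (\ref{inverse}) with small $\lambda$ and $M$. Then $V=O(\lambda^2)$, and Eq. (\ref{curv}) gives
\begin{equation}
R=-6\lambda(p+2)r^{p-1}+O(\lambda^2+\lambda M),
\end{equation}
with the same accuracy for $R'$. For $p\neq-2,1$ we have $R'\neq0$. This yields exact $f(R)$ solutions which satisfy Eq. (\ref{band}) with $K$ as close to $1$ as we wish. To leading order they have
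\begin{equation}
\frac{d^2f}{dR^2}=\frac{F'}{R'}=\frac{r^2}{3(s^2-9/4)} .
\end{equation}
This is negative for $\sqrt2<|s|<3/2$, where the shells are stable. So the sign of $d^2f/dR^2$ is not the stability criterion in vacuum.

Table \ref{res} applies Result 2 to the three corrections compared by \citet{has}. The shell from Mercury ($0.387$ AU) to Uranus ($19.191$ AU) has $L=3.90$, and all three are unstable on it. For the hybrid action this holds for every exact solution whose extra force varies there by no more than a factor $2.5$. Higher order corrections to Eq. (\ref{hybrid}) therefore cannot change the result.

The instability is fast. For $K=1$ we insert $\eta=e^{-s\tau}\sin[\pi(\tau-\tau_1)/L]$ into Eqs. (\ref{rate}) and (\ref{main}). In a weak field, with $c$ restored, this gives
\begin{equation}
\Gamma\geq\frac{c}{r_2}\Big(2-s^2-\frac{\pi^2}{L^2}\Big)^{1/2}.
\end{equation}
For the hybrid action between Mercury and Uranus, $\Gamma\geq1.05\,c/r_2$. The $e$-folding time is less than $2.6$ hours, for any $\alpha\neq0$.

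\section{Deflection of light and the outer Solar system}
\label{def}

Null geodesics are conformally invariant, so light sees only $\tilde g$. To first order in $rA$ it is deflected as in GR by the mass $M$, in agreement with \citet{has}. Planets instead feel the mass $M(1+\epsilon)$, where $\epsilon=Ar^2/M$. If $\epsilon$ is nearly constant across the inner Solar system, the post-Newtonian parameter is $\gamma=(1-\epsilon)/(1+\epsilon)$. The Cassini value $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \citep{ber} then gives, at two standard deviations,
\begin{equation}
-3.4\times10^{-5}\leq\epsilon\leq1.25\times10^{-5}.
\label{cassini}
\end{equation}
One might hope to evade this with a force which switches on only far from the Sun. We show that stability forbids it, for any profile.

We call an end of a static vacuum region \emph{regular} in either of two cases. The first is an asymptotically flat end, where $N,\sigma\to1$ and $r\nu'$ is bounded. The second is a horizon at a finite radius $r>0$, where $N\to0$, $\sigma$ has a finite positive limit, and $N'$ and $\phi'$ are bounded. At a regular end
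\begin{equation}
|\tau|\to\infty,\qquad \int W\,d\tau<\infty .
\label{end}
\end{equation}
The first statement follows from $k\geq(2N)^{-1/2}$ at infinity. At a horizon it follows from $k\geq|1-r\nu'|/\sqrt2$ and $\nu\to-\infty$. For the second we use
\begin{equation}
W\,d\tau=\tfrac12\sigma^3\phi'^2\big[N+(N-rN\nu')^2\big]\,dr .
\end{equation}
At a horizon the right side is bounded, by Eq. (\ref{static}). At infinity it is integrable, because Eq. (\ref{con1}) and $\sigma\to1$ make $\int r\phi'^2dr$ finite.

Suppose that the outer end is regular and that the field is stable on every shell beyond $\tau_0$. Choose $\tau_0<\tau_1\leq\tau_2<T$ and $\delta>0$, and put
\begin{equation}
J_\delta(\tau)=\int_{\tau_0}^{\tau}\frac{d\tau}{W+\delta},\qquad B=e^{\sqrt2(\tau_2-\tau_1)} .
\end{equation}
In Eq. (\ref{main}) we use
\begin{equation}
\eta=\begin{cases}
J_\delta(\tau)/J_\delta(\tau_1), & \tau_0\leq\tau\leq\tau_1,\\
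e^{\sqrt2(\tau-\tau_1)}, & \tau_1\leq\tau\leq\tau_2,\\
B, & \tau_2\leq\tau\leq T,\\
B(T+1-\tau), & T\leq\tau\leq T+1 .
\end{cases}
\end{equation}
The first interval contributes at most $1/J_\delta(\tau_1)$, and the second contributes zero. Thus
\begin{equation}
0\leq Q\leq\frac{1}{J_\delta(\tau_1)}-2B^2\int_{\tau_2}^{T}W\,d\tau+B^2\int_T^{T+1}W\,d\tau .
\end{equation}
We let $T\to\infty$, using Eq. (\ref{end}), and then $\delta\to0$. With $W=6\varrho{\cal A}^2$ we obtain:

\medskip\noindent\textbf{Result 3.} \emph{In any $f(R)$ model, a stable vacuum exterior with a regular outer end satisfies, for $\varrho_0<\varrho_1\leq\varrho_2$,}
\begin{equation}
\int_{\varrho_2}^\infty{\cal A}^2d\varrho\leq\frac12\Big(\frac{\varrho_1}{\varrho_2}\Big)^{2\sqrt2}\Big[\int_{\varrho_0}^{\varrho_1}\frac{d\varrho}{\varrho^2{\cal A}^2}\Big]^{-1}.
\label{decay}
\end{equation}
\medskip

If $A$ vanishes at some radius, the integral in brackets diverges, and $A=0$ at all larger radii. Uniqueness for the static form of Eq. (\ref{kg}) then makes $\phi$ constant throughout. So a nonzero extra force has one sign in the whole exterior. Eq. (\ref{decay}) also shows that the laws with $s\geq\sqrt2$, although stable on every finite shell, cannot be joined to a stable exterior with a regular end once they hold over a wide enough range.

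The exponent $2\sqrt2$ is optimal. Take $A=\lambda r^p$ in Eq. (\ref{inverse}), with $-2<p<-\frac12-\sqrt2$. At large $r$ we have $V=O(r^{2p})$ and $R\sim-6\lambda(p+2)r^{p-1}$, and these relations may be differentiated. Beyond some radius this is therefore an exact asymptotically flat $f(R)$ solution, and ${\cal A}/\varrho^p$ tends to a nonzero constant. By Result 2 it is stable beyond some larger radius. The left side of Eq. (\ref{decay}) falls as $\varrho_2^{-2|s|}$, and $|s|$ can be arbitrarily close to $\sqrt2$.

In a weak field, suppose that $|\epsilon|\leq\epsilon_1$ for $r_1/2\leq r\leq r_1$. The integral in brackets is then at least $7r_1^3/(24\epsilon_1^2M^2)$. Keeping only $r_2\leq r\leq2r_2$ on the left of Eq. (\ref{decay}), we find
\begin{equation}
\min_{r_2\leq r\leq2r_2}|\epsilon|\leq2.43\,\epsilon_1\Big(\frac{r_2}{r_1}\Big)^{3/2-\sqrt2},\qquad \tfrac32-\sqrt2\simeq0.086 .
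\end{equation}
With Eq. (\ref{cassini}) at $r_1=1$ AU, the right side is below $2\times10^{-4}$ even at $r_2=10^4$ AU. A stable $f(R)$ field around an isolated Sun thus cannot give an order one correction to Newton's law throughout such a shell.

Similarly, a sunward force at large radii requires $\epsilon>0$ everywhere, so that $\epsilon_1=1.25\times10^{-5}$. Eq. (\ref{decay}) then bounds the root mean square of $A$ between $20$ and $70$ AU by $2.0\times10^{-10}\,{\rm m\,s^{-2}}$. The Pioneer value was $(8.74\pm1.33)\times10^{-10}\,{\rm m\,s^{-2}}$ \citep{ander}. No stable model of this kind could have produced it, even with a force which sets in only beyond Saturn.

\section{Stability of circular orbits and of black holes}
\label{stab}

In a fixed Newtonian field, circular orbits are stable where $r^3(M/r^2+A)$ increases. For a constant $A>0$ this holds at every radius. The orbital test therefore cannot detect the instability of section \ref{asymp}, which belongs to the field itself.

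Since Result 1 is exact, it also applies when the Sun is replaced by a black hole. The classical no-hair theorems assume a sign for $V$ \citep{bek}, and hairy solutions exist when this assumption is dropped \citep{bec}. Particular families were found to be unstable, both with a cosmological horizon \citep{tor} and in the asymptotically flat case \citep{nuc,ana}. For horizonless configurations a scaling argument was given by \citet{rosa}. We can now treat every potential at once.

Let both ends of the static region be regular. By Eq. (\ref{end}), $\tau$ covers the whole line and $W$ is integrable. Take $\eta=1$ for $|\tau|\leq T$, falling linearly to zero at $|\tau|=T+1$. Then Eq. (\ref{main}) gives
\begin{equation}
\lim_{T\to\infty}Q[\psi\eta]=-2\int_{-\infty}^{\infty}W\,d\tau ,
\end{equation}
which is negative unless $\phi'$ vanishes identically. The derivation used only Eqs. (\ref{field}), so we have:

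\medskip\noindent\textbf{Result 4.} \emph{Consider a static spherical solution of Eqs. (\ref{field}), with any smooth $V$, between a regular black hole horizon and either an asymptotically flat end or a regular cosmological horizon. Let $r$ be a regular coordinate there. If $\phi$ is not constant, the solution has exponentially growing radial perturbations. In particular, a radially stable $f(R)$ black hole of this kind has constant $R$, and is a Schwarzschild or Schwarzschild--de Sitter black hole.}

\section{Comments and conclusions}
\label{con}

We have shown that the radial stability of an $f(R)$ vacuum field can be read from the metric and the extra force, without knowing $f$. For the perihelion ratio test this gives a sharp answer: a force with $\dot\varpi\propto a^s$ can be stable over an arbitrarily wide range only if $|s|\geq\sqrt2$. The hybrid, logarithmic and power law corrections all lie in the forbidden interval. The conclusion of \citet{has} that the hybrid field is well-behaved therefore does not hold, and lowering its amplitude below the ephemeris bounds does not restore it.

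The results have the following limits. They concern linear, spherical perturbations. Stability in this sense is necessary for a viable model but not sufficient, and we have not determined the end state of the instability.

The shells are taken to be empty, as in the solution (\ref{hybrid}). For that solution the approximation requires $|R|=12|A|/r\gg8\pi\rho$. With an interplanetary density of about $10^{-20}\,{\rm kg\,m^{-3}}$ at $1$ AU, this means $|A|\gg2\times10^{-19}\,{\rm m\,s^{-2}}$, more than three orders of magnitude below the bounds quoted in section \ref{intro}. Chameleon fields which follow the local matter density are not covered, nor is the external field of the Galaxy.

Finally, Result 2 refers to the whole extra force, whereas perihelia are insensitive to a term $C/r^2$ in it. This term is absent from Eq. (\ref{hybrid}), and adding it only moves the instability outwards. For $A=\lambda+C/r^2$, Eq. (\ref{band}) holds with $p=0$ and $K=2$ beyond the radius $(3|C/\lambda|)^{1/2}$. The field is then unstable as soon as this law extends a further factor $33$ in radius. Result 3 needs no assumption on the form of the force.

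\clearpage

\begin{table}
\caption{Result 2 for three corrections to Newton's law. An exact power law is unstable once the ratio of outer to inner radius exceeds $e^{L_*(s,1)}$. The last column is a tolerance $K$ within which the shell from Mercury to Uranus is still unstable, obtained from Eq. (\ref{Lstar}) and rounded down.}
\begin{tabular}{lllll}
\hline
Correction & $p$ & $s$ & $e^{L_*(s,1)}$ & $K$\\
\hline
Hybrid action & $0$ & $1/2$ & $10.75$ & $2.5$\\
Logarithmic & $-1$ & $-1/2$ & $10.75$ & $2.5$\\
Power law, $\beta=0.817$ & $\beta-2$ & $-0.683$ & $12.64$ & $2.0$\\
\hline
\end{tabular}
\label{res}
\end{table}

\end{document}
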